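\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dev}{\operatorname{dev}}

\begin{document}
\title{Stability in the Tammes problem\\ for $N=14$ and for large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Musin and Tarasov found the unique arrangement $P_{14}$ of $14$ points on the sphere with the largest minimum distance. We strengthen their theorem: the loss of separation of any $14$-point set is comparable to its distance from $P_{14}$. It follows that for all large $s$ the Riesz $s$-energy of $14$ points has a unique minimizer.

We then prove a stability theorem for all large $N$, with constants independent of $N$. On caps of radius $t$ spacings, $8\le t\le cN^{1/3}$, the mean distance between an optimal arrangement and the nearest triangular lattice has exact order $tN^{-1/3}$. A relative loss $\tau$ of separation raises the upper bound by $O(t\tau)$.
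\end{abstract}

\section{Introduction}

\subsection{The Tammes problem}
For a finite set $X\subset\mathbb S^2$ let $\psi(X)$ be the least angular distance between two of its points, and let $d_N$ be the maximum of $\psi(X)$ over $|X|=N$. The Tammes problem asks for $d_N$ and for the sets attaining it. The answer is known for $N\le14$ and $N=24$; see \cite{FeT,MT}, and \cite{OSV} for a recent account.

The corresponding stability problem asks what a set with nearly optimal separation looks like. For $N=4,6,12$ it was solved, with the optimal order, by B\"or\"oczky, B\"or\"oczky, Glazyrin and Kov\'acs \cite{BBGK}. Their proof starts from the simplex bound, which is not attained for $N>12$.

\subsection{The Tammes problem for $N=14$}
Musin and Tarasov \cite{MT} proved by a computer-assisted enumeration that

\smallskip
\noindent{\it every $14$-point set $X\subset\mathbb S^2$ satisfies $\psi(X)\le\psi(P_{14})\approx55.67057^\circ$, with equality only if $X$ is congruent to $P_{14}$.}

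\smallskip
\noindent The arrangement $P_{14}$ is described in Section 3. Let $\dev(X)$ be the least $r$ such that, after an isometry, the points of $X$ can be matched with those of $P_{14}$ at angular distances at most $r$. Theorem 1 bounds $\dev(X)$ linearly by the loss of separation. It also extends the uniqueness statement to the energies
$$E_s(X)=\sum_{\{x,y\}\subset X}|x-y|^{-s},$$
of which the Tammes problem is the limiting case $s=\infty$. The proof uses the stress criterion for first-order rigidity; see \cite{RW,CJKT}.

\subsection{The Tammes problem for large $N$}
For large $N$ the natural model is the triangular lattice. Habicht and van der Waerden \cite{HW,W} built good arrangements from pieces of it. Gruber \cite{Gr} showed that in asymptotically optimal arrangements most points have an almost regular hexagonal neighbourhood. That conclusion is local and does not say how far the positions of the points follow a single lattice. Polycrystals have been derived for sticky discs in the plane \cite{FKS}, where even an arbitrarily small gap has a fixed cost. In the Tammes problem small gaps are cheap, and their effects accumulate.

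Theorem 2 determines the order of the departure from a lattice at every scale up to $cN^{1/3}$ spacings, that is, for caps containing up to a constant times $N^{2/3}$ points.

Theorem 1 relies on \cite{MT}; Theorem 2 does not. We determine no new value of $d_N$, and our constants are not explicit.

\section{Main theorems}

\begin{thm}
{\rm(a)} There is $c>0$ such that every $14$-point set $X\subset\mathbb S^2$ satisfies
$$c\,\dev(X)\le d_{14}-\psi(X)\le2\dev(X).$$
{\rm(b)} For all sufficiently large $s$, the energy $E_s$ has exactly one minimizer $X_s$ among $14$-point sets, up to isometry. It has all the symmetries of $P_{14}$, and $\dev(X_s)=O(1/s)$.
\end{thm}

The quantity $D_X(t)$ in the next theorem, defined below, is the mean distance from $X$ to a triangular lattice on caps of radius $t\psi(X)$, in units of $\psi(X)$.

\begin{thm}
There are absolute constants $c,C>0$ with the following property. Let $|X|=N$ and $\psi(X)\ge(1-\tau)d_N$, where $0\le\tau\le1/2$. Then
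$$c\,tN^{-1/3}\le D_X(t)\le C\,t\,(\tau+N^{-1/3})\qquad\text{for }8\le t\le cN^{1/3}.$$
In particular, $D_X(t)$ has exact order $tN^{-1/3}$ for every solution of the Tammes problem.
\end{thm}

\subsection{Basic definitions}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\medskip\noindent{\bf Motions of $P_{14}$.} Let $H$ be the space of $14$-tuples of tangent vectors at the points of $P_{14}$ that are orthogonal to the infinitesimal rotations. For $v\in H$, let $P(v)$ be obtained by moving each point along its vector by the exponential map. For an edge $e$ of the contact graph, that is, a pair at distance $d_{14}$, let $\ell_e(v)$ be the derivative of its length in the direction $v$.

\medskip\noindent{\bf Distance to a lattice.} Let $\Lambda\subset\mathbb R^2$ be the triangular lattice with minimum distance $1$, and put $\lambda(y)=\dist(y,\Lambda)$. Given $X$, rescale the sphere to radius $R=1/\psi(X)$, so that $X$ is $1$-separated, and put $f(z)=\min\{1,\dist(z,X)\}$. A {\it chart at $o$} is $\exp_o^{-1}$ followed by an orientation-preserving isometry of the tangent plane onto $\mathbb R^2$. Define
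$$D(o,t)=\min_\Phi\frac1{|B(o,t)|}\int_{B(o,t)}|f-\lambda\circ\Phi|,$$
where $\Phi$ runs over the charts at $o$. Then $D_X(t)$ is the mean of $D(o,t)$ over all points $o$ of the sphere.

\subsection{Main lemmas}
In Lemmas 2--4, $R$ is larger than an absolute constant.

\begin{lemma} If $v\in H$ and $v\ne0$, then $\ell_e(v)<0$ for some edge $e$.
\end{lemma}

\begin{lemma} {\rm(a)} $d_N^2\ge\frac{8\pi}{\sqrt3N}(1-O(N^{-1/3}))$.

{\rm(b)} $D_X(8)\lesssim\max\{\omega,R^{-2}\}$, where $\omega=1-\frac{\sqrt3N}{8\pi R^2}$.
\end{lemma}

\begin{lemma} $D_X(T)\lesssim T\,(D_X(8)+T^2/R^2)$ for $8\le T\le R^{2/3}$.
\end{lemma}

\begin{lemma} There is an absolute $c>0$ such that $D_X(t)\ge c\,tR^{-2/3}$ for $8\le t\le cR^{2/3}$.
\end{lemma}

\begin{proof}[Proof of Theorem 1]
(a) The upper bound is the triangle inequality. By the inverse function theorem, a set $X$ with small $\dev(X)$ is congruent to some $P(v)$ with $v\in H$ and $|v|\asymp\dev(X)$. Lemma 1 and compactness of the unit sphere of $H$ give
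$$\psi(P(v))\le d_{14}+\min_e\ell_e(v)+O(|v|^2)\le d_{14}-c|v|$$
for small $v$. If $\dev(X)$ is bounded away from zero, so is $d_{14}-\psi(X)$, by compactness and the theorem of Musin and Tarasov.

(b) Put $r=2\sin(d_{14}/2)$. A minimizer satisfies $E_s(X)\le E_s(P_{14})\le91r^{-s}$, so $d_{14}-\psi(X)=O(1/s)$. By (a), it is congruent to $P(v/s)$ with $v\in H$ and $|v|\le K$, where $K$ does not depend on $s$. On this ball,
$$r^sE_s(P(v/s))\longrightarrow\sum_e\exp\bigl(-\tfrac12\cot(d_{14}/2)\,\ell_e(v)\bigr)\qquad(s\to\infty)$$
with two derivatives, since the pairs that are not edges contribute exponentially little. By Lemma 1 the limit has a positive definite Hessian. So for large $s$ the left side is strictly convex and has one minimum point in the ball. The symmetries of $P_{14}$ act orthogonally on $H$ and preserve the function, hence fix that point.
\end{proof}

\begin{proof}[Proof of Theorem 2]
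If $c$ is small, the range of $t$ is empty unless $N$ is large. Lemma 2(a) and the area bound $d_N\lesssim N^{-1/2}$ give $R\asymp\sqrt N$ and $\omega\le C(\tau+N^{-1/3})$. Lemmas 2(b) and 3 now give the upper bound, and Lemma 4 gives the lower bound.
\end{proof}

\section{Proof of Lemma 1}
Put $d=d_{14}$, and let $\alpha\approx68.86^\circ$ be the angle of the equilateral triangle of side $d$. The set $P_{14}$ consists of the following points (cf.\ \cite[Sections 1.4 and 4]{MT}):
\begin{itemize}
\item the two poles;
\item four {\it middle} points at distance $d$ from the north pole, with longitudes $\pm\alpha/2$ and $\pi\pm\alpha/2$;
\item two {\it outer} points, the mirror images of the north pole in the two arcs of length $d$ joining middle points;
\item the images of these six points under reflection in the equator followed by a quarter turn about the axis.
\end{itemize}
The contact graph has $28$ edges. Its faces are eight equilateral triangles, four {\it polar} rhombi, each having a pole as a vertex, and four {\it equatorial} rhombi. In a rhombus of side $d$, opposite angles are equal, and adjacent angles $u,u'$ satisfy
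\begin{equation}\label{rh}\cot(u/2)\cot(u'/2)=\cos d.\end{equation}
A polar rhombus has angle $\pi-\alpha$ at its pole and its outer vertex, and hence angle $\gamma\approx101.12^\circ$ at its two middle vertices. Each middle point lies on two triangles, one polar rhombus and one equatorial rhombus.

\medskip\noindent{\bf A positive stress.} Give weight $\omega_1$ to the edges at the poles, $\omega_2$ to the edges joining two middle points, $\omega_3$ to the other edges of triangles, and $1$ to the remaining eight edges. We require the weighted unit tangents of the edges at each vertex to sum to zero. At the poles this holds by symmetry. At the outer and middle points it reads
\begin{gather*}
\omega_3\cos(\alpha/2)=\sin(\alpha/2),\qquad(\omega_1-\omega_3)\sin\alpha+\sin(\alpha+\gamma)=0,\\
\omega_2+(\omega_1+\omega_3)\cos\alpha+\cos(\alpha+\gamma)=0.
\end{gather*}
The solution $\omega_1\approx0.499$, $\omega_2\approx0.558$, $\omega_3\approx0.686$ is positive. Equilibrium gives $\sum_e\omega_e\ell_e(v)=0$. So if all $\ell_e(v)\ge0$, then all $\ell_e(v)=0$.

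\medskip\noindent{\bf Rigidity.} Suppose that all $\ell_e(v)=0$. Then the angles of the triangles are stationary, and the relations for the rhombi hold to first order. At each middle point the variations of the two rhombus angles are opposite. Each northern polar rhombus is linked to each southern one by an equatorial rhombus, which meets them at its two middle vertices. Hence the angles $\gamma$ of all four polar rhombi have the same variation.

By \eqref{rh}, their angles at the poles also have a common variation. It is zero, because the angles at a pole sum to $2\pi$. Thus all lengths and angles are stationary, so $v$ is an infinitesimal rotation. Since $v\in H$, we get $v=0$.\qed

\section{Proof of Lemma 2}
(a) We use the patching method of \cite{HW,W}; see also \cite{St}. On a sphere of large radius $R$, take the Voronoi cells of a maximal $\ell$-separated set, where $\ell=R^{2/3}$. There are $O(R^2/\ell^2)$ cells, each of perimeter $O(\ell)$. In the cell with centre $q$, keep the points of $\exp_q((1+C\ell^2/R^2)\Lambda)$ at distance at least $1$ from the boundary. For a suitable $C$ the resulting set is $1$-separated. Its size is
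$$\frac{8\pi R^2}{\sqrt3}\bigl(1-O(\ell^{-1}+\ell^2/R^2)\bigr)=\frac{8\pi R^2}{\sqrt3}\bigl(1-O(R^{-2/3})\bigr),$$
which gives (a).

\medskip
(b) Let $Y\subset\mathbb R^2$ be $1$-separated, with every point of $B(0,30)$ within distance $2$ of $Y$. For $y\in Y\cap B(0,20)$, let $\varepsilon(y)$ be the area of its Voronoi cell minus $\sqrt3/2$. It is classical \cite{FeT} that $\varepsilon(y)\ge0$, with equality only for the regular hexagon of inradius $1/2$. Let $\Sigma$ be the sum of these numbers. We claim that some congruent copy $L$ of $\Lambda$ satisfies
\begin{equation}\label{loc}|\dist(z,Y)-\dist(z,L)|\lesssim\Sigma\qquad(|z|\le8).\end{equation}

We may assume that $\Sigma$ is small. By compactness, each such $y$ has exactly six neighbours within distance $3/2$. They form an almost regular hexagon and determine the cell. Keep their directions fixed. With all six distances equal to $1$, the cell is circumscribed about a circle of radius $1/2$ and has area at least $\sqrt3/2$. Its derivative in each distance is close to $1/(2\sqrt3)$. So the six distances are $1+O(\varepsilon(y))$.

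Consecutive neighbours of $y$ are neighbours of each other. Hence $B(0,12)$ is covered by triangles with sides $1+O(\Sigma)$, six at each vertex. Laying them out one after another proves \eqref{loc}.

Now extend $X$ to a maximal $1$-separated set $X'$ on the sphere. Let $\varepsilon'(x)$ be the area of the spherical Voronoi cell of $x\in X'$ minus $\sqrt3/2$. On $B(o,40)$ a chart at $o$ multiplies distances by a factor between $1$ and $1+O(R^{-2})$. So the image $Y$ of $X'\cap B(o,40)$ is as above, and $\varepsilon=\varepsilon'+O(R^{-2})$ at corresponding points. In particular $\varepsilon'\ge-O(R^{-2})$. Also
$$\sum_{x\in X'}\varepsilon'(x)+\tfrac{\sqrt3}2|X'\setminus X|=4\pi R^2\omega.$$
Thus both $\sum|\varepsilon'(x)|$ and $|X'\setminus X|$ are $O(\max\{R^2\omega,1\})$. The function $f$ equals $\dist(\cdot,X')$ except within distance $1$ of $X'\setminus X$. Averaging \eqref{loc} over $o$ proves (b).\qed

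\section{Proof of Lemma 3}
We glue the local lattices into one multivalued map and show that this map is close to a rigid motion. The main difficulty is that the rotation of the lattice must be controlled in mean square, although only first powers of the distortion are bounded.

\subsection{Crystal maps}
We shall use the following elementary fact.

\smallskip\noindent(F) {\it If an affine function on a disc or segment of diameter $r$ has mean distance at most $\eta$ from $\mathbb Z$, with $\eta$ below an absolute constant, then its gradient is $O(\eta/r)$.}

\smallskip
Let $k_1,k_2,k_3$ be shortest vectors of the lattice dual to $\Lambda$, with sum zero. Write $k_i=\kappa e_i$, where $|e_i|=1$ and $\kappa=2/\sqrt3$. Motions and symmetries of the plane will preserve orientation.

\begin{prop}\label{motion}
Let $A$ be a motion, and suppose that $|\lambda\circ A-\lambda|$ has mean at most $\eta$ on a disc of radius $r\ge4$, with $\eta$ small. Then $|gAz-z|\lesssim\eta$ on the disc, for some symmetry $g$ of $\Lambda$.
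\end{prop}
\begin{proof}
Composing with a symmetry, assume that the rotation angle $\beta$ of $A$ satisfies $|\beta|\le\pi/6$. The mean of $|\lambda\circ A-\lambda|$ on any disc $B(z,2)$ is $\gtrsim|\beta|+\lambda(Az-z)$. Indeed, if this mean is small, then $A^{-1}\Lambda$ has points near two adjacent points of $\Lambda$ in the disc. Their offsets $h$ are bounded by a constant times the mean, since $\int_{|y|<1/4}\bigl||y|-|y-h|\bigr|\,dy\gtrsim|h|$. Average over $z$ and apply (F) to the functions $k_i\cdot(Az-z)$.
\end{proof}

A {\it crystal map} on a region of the sphere or plane consists of an open set $U$, smooth maps $\Phi$ into $\mathbb R^2$ defined locally on $U$, and a {\it cost} function $\sigma\ge0$, such that:
\begin{enumerate}
\item any two of the maps differ locally by a symmetry of $\Lambda$;
\item on $U$, the differential $d\Phi$ is within $\min\{\sigma,1/10\}$ of an orientation-preserving isometry, and $|\nabla^2\Phi|\le\sigma$;
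\item $\sigma\ge1$ within distance $1$ of the complement of $U$.
\end{enumerate}
The function $\lambda\circ\Phi$ is well defined on $U$; set it equal to zero elsewhere. By condition 3, a path of length at least $1$ with $\int\sigma<1$ lies in $U$.

\begin{prop}\label{glue}
For $1\le t\le R^{2/3}$ there is a crystal map on the sphere for which the means of $t\sigma$ and of $|f-\lambda\circ\Phi|$ are both $O(D_X(8t)+t^3/R^2)$. The number $1/10$ can be replaced here by $1/20$.
\end{prop}
\begin{proof}
Take a maximal $t$-separated set $Q$, rotated so that the mean of $D(q,8t)$ over $Q$ is at most $D_X(8t)$. Let $V_q$ be its Voronoi cells, and let $\Phi_q$ be a chart attaining $D(q,8t)$. Take a partition of unity $\chi_q$ supported in the caps $B(q,2t)$, with $|\nabla^j\chi_q|\lesssim t^{-j}$ for $j=1,2$. Put
$$\eta_q=t^3/R^2+\sum_{q'\in Q\cap B(q,4t)}D(q',8t),$$
and call $V_q$ good if $\eta_q$ is below a small absolute constant.

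For $q'$ in this sum, the change of charts on $B(q,4t)$ differs from a motion by a map whose derivatives of order $j=0,1,2$ are $O(t^{3-j}/R^2)$. If $V_q$ is good, Proposition \ref{motion} gives symmetries $g_{q'}$ with $|\nabla^j(g_{q'}\Phi_{q'}-\Phi_q)|\lesssim\eta_qt^{-j}$. Near $V_q$ put $\Phi=\sum\chi_{q'}g_{q'}\Phi_{q'}$. The $g_{q'}$ are unique, so the formulas for adjacent good cells differ by a symmetry.

Inside a bad cell put $\Phi=\Phi_q$. Let $U$ be the complement of the boundaries of the bad cells. Put $\sigma=C\eta_q/t$ on $V_q$, and add $1$ within distance $1$ of those boundaries. Each bad cell adds $O(t)=O(t\eta_q)$ to $\int\sigma$. Finally, $|f-\lambda\circ\Phi|$ has mean $O(\eta_q)$ on $V_q$. Sum over $q$.
\end{proof}

For $1\le T\le R^{2/3}$, composing this map with $\exp_o$ gives a planar crystal map on $B(0,1000T)$ with cost
\begin{equation}\label{pull}C(\sigma\circ\exp_o+T^2/R^2).\end{equation}

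\subsection{Strips}
Consider a planar crystal map. Let $R_{-\theta}$ be the rotation in the polar decomposition of $d\Phi$. The angle $\theta$ is defined modulo $\pi/3$, and we take $|\theta|\le\pi/6$. Multiplying $\sigma$ by a constant, assume that $|\nabla\theta|\le\sigma$. Rotating the coordinates adds a constant to $\theta$.

Where $|\theta|<\pi/6$, the branch of $\Phi$ with this angle is defined modulo $\Lambda$. So are the displacement and the phases
$$u(z)=z-\Phi(z)\in\mathbb R^2/\Lambda,\qquad\varphi_i=k_i\cdot u\in\mathbb R/\mathbb Z,\qquad\varphi_1+\varphi_2+\varphi_3=0.$$
For a unit vector $v$, with $v^\perp=R_{\pi/2}v$,
\begin{equation}\label{der}\partial_v\varphi_i=(1-\cos\theta)\,k_i\cdot v+\sin\theta\;k_i\cdot v^\perp+O(\sigma).\end{equation}

A {\it strip} $I\times J$ is a parallelogram $\{z_0+xe_i+yv:x\in I,\ y\in J\}$, where $v$ is a unit vector at an angle between $\pi/6$ and $5\pi/6$ to $e_i$. Its {\it rows} have $y$ fixed and its {\it sections} have $x$ fixed. Put $W(I\times J)=\iint\sigma\,dx\,dy$. By \eqref{der},
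\begin{equation}\label{xy}\partial_x\varphi_i=\kappa(1-\cos\theta)+O(\sigma),\qquad\partial_y\varphi_i=\kappa'\theta+O(\sigma+\theta^2),\end{equation}
where $\kappa'$ is a constant with $|\kappa'|\asymp1$.

The width $|J|$ will be one of $1,2,4,\dots$, and {\it dyadic} subintervals of $J$ are obtained by repeated halving. For a function $\mu\ge0$ on $J$, call a dyadic $J'$ with $|J'|\ge1$ {\it heavy} if $\int_{J'}\mu>1/|J'|$. Each heavy interval contains a minimal one. The minimal ones are disjoint, and their ancestors contribute geometric series. Hence
\begin{equation}\label{heavy}\sum_{J'\text{ heavy}}|J'|^{-1}\le2\int_J\mu.\end{equation}

Fix $0<b\le b_0$ and put $\delta=b/C_1$. The absolute constants $b_0,C_1$ are chosen in the next proof. Implied constants never depend on $b$.

Call $\{x\}\times J'$ {\it calm} if $|J'|\ge1$ and $\int_{J'}\sigma\,dy\le\delta/|J'|$. Then $\theta$ varies by at most $\delta/|J'|$ on it, and its subsegments of length at least $1$ are calm. Let $\rho(x,y)$ be the largest length of a dyadic $J'\ni y$ with $\{x\}\times J'$ calm, and let $\rho=1/2$ if there is none. If $\rho<|J|$, then $y$ lies in an interval of length $2\rho$ that is heavy for $\mu=\sigma(x,\cdot)/\delta$. So \eqref{heavy} gives
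\begin{equation}\label{rho}\iint_{\rho<|J|}\rho^{-2}\,dx\,dy\le8W(I\times J)/\delta.\end{equation}

\begin{prop}\label{strip}
Let $|J|=w$ and $W(I\times J)\le\delta w$. Suppose that both end sections are calm and that $|\theta|\le10b/w$ on one of them. Then any two values of $\theta$ on the end sections differ by at most $b/w$.
\end{prop}
\begin{proof}
We use induction on $w$. If $w=1$, some row has $\int\sigma\le\delta$, and the difference is at most $3\delta\le b$.

Let $w\ge2$. One half of $J$ gives a strip with $W\le\delta w/2$. The induction hypothesis for this half shows that $|\theta|\le13b/w$ on both end sections.

Call $y$ {\it regular} if $W(I\times J')\le2\delta|J'|$ for every dyadic $J'\ni y$, and $\int_I\sigma(x,y)\,dx\le2\delta$. The second condition follows from the first for almost every $y$. The maximal intervals violating the first have total length at most $w/2$. So the regular $y$ have measure at least $w/2$. Their rows lie in $U$ and satisfy $|\theta|\le14b$. We claim that
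\begin{equation}\label{pt}|\theta(x,y)|\le22b/\rho(x,y)\qquad\text{for regular }y.\end{equation}

This is clear if $\rho=1/2$. Otherwise take the dyadic $J'\ni y$ of length $w'=\min\{\rho,w/2\}$. The calm section $\{x\}\times J'$ cuts $I\times J'$ into two strips, and {\it at least one of them} has $W\le\delta w'$. At its other end $|\theta|\le13b/w\le10b/w'$. The induction hypothesis gives $|\theta(x,y)|\le11b/w'$, which proves \eqref{pt}.

Let $I_0$ be the set of $x$ for which the whole section $\{x\}\times J$ is calm. By \eqref{rho} and \eqref{pt}, there are regular $y,y'$ with $y'-y\ge w/8$ such that $\int_{I\setminus I_0}\theta^2dx\lesssim b^2$ on both rows. For $x\in I_0$,
$$|\cos\theta(x,y)-\cos\theta(x,y')|\le\frac{22b}{w}\int_J\sigma(x,\cdot),$$
and the integral of this over $I_0$ is at most $22b\delta$. By \eqref{xy}, the increments of $\varphi_i$ along the two rows differ by $O(\delta+b^2)$.

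The total increment of $\varphi_i$ around the boundary of $I\times[y,y']$ is an integer. With $I=[x_0,x_1]$, the second formula in \eqref{xy} therefore gives
$$\kappa'(y'-y)\bigl(\theta(x_1,y)-\theta(x_0,y)\bigr)=n+O(\delta+b^2),\qquad n\in\mathbb Z.$$
The left side is $O(b)$, so $n=0$. Hence the values of $\theta$ on the two ends differ by $O((\delta+b^2)/w)$. The constant here does not depend on $w$ or $C_1$. Taking $C_1$ large and $b_0$ small completes the induction.
\end{proof}

\begin{prop}\label{rows}
Let $|J|=w$, and suppose that some section of $I\times J$ is calm with $|\theta|\le10b/w$. Then there is $G\subset J$ with $|J\setminus G|\le W(I\times J)/\delta$ whose rows lie in $U$ and satisfy $|\theta|\le11b$ and
$$\int_G\int_I\theta^2\,dx\,dy\lesssim b^2|I|/w+b\,W(I\times J).$$
\end{prop}
\begin{proof}
Let $G$ consist of the $y$ such that $W(I\times J')\le\delta|J'|$ for all dyadic $J'\ni y$, and $\int_I\sigma\,dx\le\delta$. The measure bound follows as before, and $|\theta|\le10b+\delta$ on these rows. Proposition \ref{strip}, applied between the given section and a calm section through $(x,y)$, gives $|\theta|\le11b/\rho$. Now use \eqref{rho}.
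\end{proof}

\subsection{Good lines}
\begin{prop}\label{lines}
Let $T\ge1$. Suppose that a crystal map on $B(0,1000T)$ has total cost $W\le cbT$, where $c$ is a small absolute constant. After a rotation of coordinates, there is for each $i$ a family of {\rm good} lines parallel to $e_i$ such that, inside $B(0,10T)$:
\begin{enumerate}
\item the other lines parallel to $e_i$ have measure $O(W/b)$;
\item good lines lie in $U$, and $|\theta|<\pi/6$ on them;
\item the integral of $\theta^2$ over their union is $O(bW)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $W\le b$, then $B(0,20T)\subset U$, and $\theta$ lifts to a real function on this disc. Rotate so that its mean is zero. The Sobolev--Poincar\'e inequality gives $\int\theta^2\lesssim W^2\le bW$. Call a line good if the integral of $\sigma+\theta^2$ over its chord in this disc is below a small constant.

Now assume $W>b$, and put $\eta=W/T$.

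\smallskip\noindent{\it The first line.} Choose a vertical segment $S=\{x_0\}\times[-2T,2T]$ with $|x_0|\le T$ and $\int_S\sigma\lesssim\eta$. It lies in $U$, and $\theta$ varies by $O(\eta)$ on it. Among the six vectors $\pm R_\theta e_i$, choose one, $e(y)$, continuously along $S$ and within angle $\pi/4$ of the horizontal. Then $|e'|\le\sigma$.

By the maximal inequality, there is $Y\subset[-T,T]$ with $|Y|\ge T$ such that $\sigma$ has mean $O(\eta/T)$ on each subsegment of $S$ that meets $Y$. Take a power of two $w$ with $w^2\asymp bT/\eta$, small enough that $w\le T/4$ and the segments $[y,y+w]$, $y\in Y$, are calm. Since $b<W\le cbT$, this is possible with $w\ge1$.

Choose $\gtrsim T/w$ points of $Y$ at mutual distances at least $4w$. Extend their segments by $200T$ in the directions $\pm e(y)$. The resulting parallelograms are disjoint, because $|e(y)-e(y')|\lesssim\eta|y-y'|/T$. So one of them has cost $O(\eta w)$. Rotate the coordinates so that its direction is $e_1$; then $\theta=0$ at its base point. Proposition \ref{rows} gives a row with
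\begin{equation}\label{seed}\int\sigma\lesssim\eta,\qquad\int\theta^2\lesssim b^2T/w^2+b\eta\lesssim b\eta.\end{equation}

\smallskip\noindent{\it From one line to most lines.} Let a segment $J\subset U$ parallel to $e_j$ satisfy \eqref{seed}, with $|J|\asymp T$ a power of two. Use it as a section of a strip with rows of length $O(T)$ parallel to $e_i$, $i\ne j$. On $J$ put $\mu=\sigma/\delta+\theta^2/b^2$, so that $\int_J\mu\lesssim\eta/b$.

A dyadic $J'$ of length at least $1$ that is not heavy for $\mu$ is calm and has $|\theta|\le(b+\delta)/|J'|$. By \eqref{heavy}, the maximal such intervals cover $J$ up to measure $O(\eta/b)$, and their reciprocal lengths sum to $O(\eta/b+1/T)$. Apply Proposition \ref{rows} to each of them. Outside a set of rows of measure $O(W/b)$, we get
$$\iint\theta^2\lesssim b^2T(\eta/b+1/T)+bW\lesssim bW.$$

Start with the first line, taking $100T\le|J|<200T$ and rows of length $200T$. This proves the proposition for $i=2,3$. It also gives a row parallel to $e_2$, within distance $T$ of the origin, that satisfies \eqref{seed}. A second application, with $50T\le|J|<100T$, gives the case $i=1$.
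\end{proof}

\subsection{From lines to a lattice}
The next step is a version of the Hyers--Ulam stability of additive functions \cite{Hy}, close in spirit to the linearity test of \cite{BLR}.

\begin{prop}\label{plane}
For a crystal map on $B(0,1000T)$, $T\ge1$, with total cost $W$, there is a motion $A$ such that $|\lambda\circ\Phi-\lambda\circ A|$ has mean $O(W/T)$ on $B(0,T)$.
\end{prop}
\begin{proof}
We may assume that $\eta=W/T$ is small. Apply Proposition \ref{lines} with $b=b_0$. The set where $u$ is undefined has relative measure $O(\eta)$; define it arbitrarily there. Write $\approx$ for equality up to a mean error $O(\eta)$.

By \eqref{xy}, the variation of $\varphi_i$ on a good line is $O(\int(\sigma+\theta^2))$. So on $B(0,10T)$ we have $\exp(2\pi\sqrt{-1}\,\varphi_i)\approx g_i((e_i\times z)/T)$, where $g_i$ is a function of one variable with $|g_i|=1$. The phases sum to zero, hence
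$$g_1(p)g_2(q)g_3(-p-q)\approx1\qquad\text{on }[-5,5]^2.$$

Fix $h\in[0,2]$ and compare this relation at $(p+h,q)$ and $(p,q+h)$. We find that $g_1(p+h)\overline{g_1(p)}\approx\chi(h)$ for $|p|\le3$, where $\chi(h)$ is the mean of the left side. The error is uniform in $h$. The function $\chi$ is continuous, $\chi(0)=1$, $|\chi|=1-O(\eta)$, and $\chi(h+h')=\chi(h)\chi(h')+O(\eta)$ for $h,h'\ge0$, $h+h'\le2$. By continuity, its argument $a$, normalized by $a(0)=0$, satisfies
$$a(h+h')=a(h)+a(h')+O(\eta).$$
Subtract a linear function to make $a(2)=0$. The relations $a(2-h)=-a(h)+O(\eta)$ and $a(2h)=2a(h)+O(\eta)$ give $2\max|a|\le\max|a|+O(\eta)$. Thus the original $a$ is linear up to $O(\eta)$. It follows that, on $[-1,1]$, the function $g_1$ is within mean error $O(\eta)$ of an exponential with affine phase.

The same holds for $g_2$ and $g_3$. So $\varphi_i\approx\xi_i(e_i\times z)+c_i$ modulo $1$ on $B(0,T)$. Summing and using (F) gives $|\sum\xi_ie_i|\lesssim\eta/T$. Hence the $\xi_i$ agree up to $O(\eta/T)$, and
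\begin{equation}\label{inf}u(z)\approx\beta z^\perp+z_1\pmod\Lambda\end{equation}
for some $\beta\in\mathbb R$ and $z_1\in\mathbb R^2$.

It remains to bound $\beta$. Choose a good line parallel to $e_1$, within distance $T/2$ of the origin, such that on its chord in $B(0,T)$ both $\int(\sigma+\theta^2)$ and the mean error in \eqref{inf} are $O(\eta)$. By \eqref{der} and the Cauchy--Schwarz inequality, the total variation of $\varphi_2$ on this chord is $O(\eta+\sqrt{T\eta})$.

On the other hand, \eqref{inf} forces this variation to be at least $c|\beta|T-O(\eta)$. For $|\beta|T\le1$ this follows from (F); otherwise apply the same argument to pieces of length about $1/|\beta|$. Therefore $\beta^2T\lesssim\eta$, and \eqref{inf} gives $\Phi(z)\approx R_{-\beta}z-z_1$ modulo $\Lambda$.
\end{proof}

To prove Lemma 3, take the crystal map of Proposition \ref{glue} with $t=1$. Apply Proposition \ref{plane} to its composition with $\exp_o$, whose cost is \eqref{pull}. This gives
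$$D(o,T)\lesssim\frac1{T^2}\int_{B(o,T)}|f-\lambda\circ\Phi|+\frac1T\int_{B(o,1000T)}\sigma+\frac{T^3}{R^2}.$$
Averaging over $o$ completes the proof.\qed

\section{Proof of Lemma 4}
The obstruction is a finite-difference form of Saint-Venant's compatibility condition. We choose small absolute constants $b$, $a$, $c$, in this order, and put $T=aR^{2/3}$. Suppose that $8\le t\le cR^{2/3}$ and $D_X(t)<ctR^{-2/3}$. Then $T\ge1$.

Proposition \ref{glue}, at scale $t/8$, gives a crystal map on the sphere whose cost $\sigma_0$ has mean $O(cR^{-2/3})$. For small $c$ this is at most $bT^2/R^2$. So there is a point $o$ with
$$\int_{B(o,1000T)}\sigma_0\lesssim bT^4/R^2.$$
Compose the map with $\exp_o$, and regard $\sigma_0$ as a function on the plane. By \eqref{pull}, the planar map has total cost $W\asymp T^4/R^2=a^3T$. For small $a$, Proposition \ref{lines} applies. The lines that are not good have relative measure $O(a^3/b)$, and the integral of $\theta^2$ over the good ones is $O(bT^4/R^2)$.

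The spherical length of the vector $e_i$ at $z$ is
$$1-\frac{(z\times e_i)^2}{6R^2}+O(T^4/R^4).$$
The length of $d\Phi(e_i)$ differs from this by $O(\sigma_0)$. Its angle with $e_i$ is $O(|\theta|+\min\{\sigma_0,1\}+T^2/R^2)$. Hence, on a good line,
\begin{equation}\label{curv}\partial_{e_i}\varphi_i=\frac{\kappa(z\times e_i)^2}{6R^2}+O(\sigma_0+\theta^2+T^4/R^4).\end{equation}

Put $\Delta_iF(z)=F(z+Te_i)-F(z)$. Since the phases sum to zero,
\begin{equation}\label{sv}\Delta_2\Delta_3(\Delta_1\varphi_1)+\Delta_3\Delta_1(\Delta_2\varphi_2)+\Delta_1\Delta_2(\Delta_3\varphi_3)=0\pmod1.\end{equation}
The left side is a signed sum of increments along twelve segments of length $T$. By averaging, choose $z\in B(0,T)$ so that all twelve lie on good lines and the integral of $\sigma_0+\theta^2$ over them is $O(bT^3/R^2)$.

The function $(z\times e_i)^2$ is constant in the direction $e_i$. For $\{i,j,l\}=\{1,2,3\}$,
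$$\Delta_j\Delta_l(z\times e_i)^2=2T^2(e_j\times e_i)(e_l\times e_i)=-\tfrac32T^2.$$
Integrating \eqref{curv}, we find that the left side of \eqref{sv} is congruent to
$$-\tfrac34\kappa\,a^3\bigl(1+O(b+T^2/R^2)\bigr).$$
For small $b$ and $a$ this number lies strictly between $-1$ and $0$, a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, {\it J. Comput. System Sci.} 47 (1993).
\bibitem{BBGK} K. B\"or\"oczky, K. J. B\"or\"oczky, A. Glazyrin and \'A. Kov\'acs, Stability of the simplex bound for packings by equal spherical caps determined by simplicial regular polytopes, arXiv:1711.00211.
\bibitem{CJKT} H. Cohn, Y. Jiao, A. Kumar and S. Torquato, Rigidity of spherical codes, {\it Geom. Topol.} 15 (2011).
\bibitem{FeT} L. Fejes T\'oth, {\it Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.
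\bibitem{FKS} M. Friedrich, L. Kreutz and B. Schmidt, Emergence of rigid polycrystals from atomistic systems with Heitmann--Radin sticky disk energy, {\it Arch. Ration. Mech. Anal.} 240 (2021).
\bibitem{Gr} P. M. Gruber, Optimal configurations of finite sets in Riemannian 2-manifolds, {\it Geom. Dedicata} 84 (2001).
\bibitem{HW} W. Habicht and B. L. van der Waerden, Lagerung von Punkten auf der Kugel, {\it Math. Ann.} 123 (1951).
\bibitem{Hy} D. H. Hyers, On the stability of the linear functional equation, {\it Proc. Nat. Acad. Sci. USA} 27 (1941).
\bibitem{MT} O. R. Musin and A. S. Tarasov, The Tammes problem for $N=14$, {\it Exp. Math.} 24 (2015); arXiv:1410.2536.
\bibitem{OSV} F. M. de Oliveira Filho, A. Spomer and F. Vallentin, Bounding the density of spherical polygon packings, arXiv:2604.21451.
\bibitem{RW} B. Roth and W. Whiteley, Tensegrity frameworks, {\it Trans. Amer. Math. Soc.} 265 (1981).
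\bibitem{St} S. Steinerberger, A set of points on the sphere with small Riesz energy, arXiv:2607.08049.
\bibitem{W} B. L. van der Waerden, Punkte auf der Kugel. Drei Zus\"atze, {\it Math. Ann.} 125 (1952).
\end{thebibliography}
\end{document}
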